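\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\def\bZ{{\mathbb Z}}
\def\bR{{\mathbb R}}
\def\bC{{\mathbb C}}
\def\bH{{\mathbb H}}
\def\pC{{\mathcal C}}
\def\pE{{\mathcal E}}
\def\Tr{\operatorname{Tr}}
\def\U{{\rm U}}

\begin{document}

\title[Superdense coding and quaternionic Hadamard matrices]
{On superdense coding, quaternionic Hadamard matrices and unbiased measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that the rigidity conjecture of Nayak and Yuen for superdense coding holds in dimension $d \geq 2$ only if $d=2$. For every $d \geq 3$ and $k \geq 1$ we construct a protocol whose signals require Schmidt number $dk$. For large $k$ the signals can be chosen so that they cannot even be approximated with Schmidt number $o(k)$. We also construct continuous families of noncommutative quaternionic Hadamard matrices of every order $n \geq 4$. Consequently, mutually unbiased measurements with $d$ outcomes which are not direct sums of mutually unbiased bases exist exactly when $d \geq 4$.
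\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Let $d \geq 2$, and let $A=\bC^d \otimes A'$ and $B$ be the Hilbert spaces of two parties, Alice and Bob. All spaces in this paper are finite-dimensional. A {\em superdense coding protocol of order $d$} consists of a density matrix $\tau$ on $A \otimes B$ and $d^2$ unitary operators $U_i$ on $A$ such that the {\em signals}
\[ \rho_i=\Tr_{A'}\left( (U_i \otimes I)\tau(U_i \otimes I)^* \right), \]
which are states on $\bC^d \otimes B$, have mutually orthogonal supports. Thus Alice can convey any one of $d^2$ messages by sending Bob the factor $\bC^d$. We write $M_k$ for the complex $k$ by $k$ matrices, $\Tr_1$ for the partial trace over the first tensor factor, $\|\cdot\|_p$ for the Schatten norms, and
\[ \phi_m=\frac{1}{\sqrt m}\sum_{j=0}^{m-1} |j\rangle \otimes |j\rangle. \]
The familiar protocols \cite{BW,W} have $A'=\bC$ and $\tau=\phi_d\phi_d^*$, and the $U_i$ form a {\em unitary error basis}, i.e., an orthogonal basis of $M_d$ consisting of unitary matrices.

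We call a protocol {\em standard} if, up to local changes of coordinates, it uses $\phi_d$ together with a unitary error basis selected by an auxiliary register. Precisely, there should exist a unitary $V$ on $A$, unitaries $C_i$ on $A'$, an isometry $W:B \rightarrow \bC^d \otimes B'$, a state $\eta$ on $A' \otimes B'$, orthogonal projections $P_r$ on $A'$ with sum $I$, and for each $r$ a unitary error basis $(E_{r,i})_i$, such that
\[ (V \otimes W)\tau(V \otimes W)^*=\phi_d\phi_d^* \otimes \eta \]
and conjugation by $(I \otimes C_i^*)U_iV^*$ has the same effect on this state as conjugation by $\sum_r E_{r,i} \otimes P_r$. Nayak and Yuen \cite{NY} proved that all protocols of order $2$ are standard, and conjectured the same for every order.

Farkas, Kaniewski and Nayak \cite{FKN} showed that the conjecture fails for infinitely many $d$. Their protocols come from pairs of mutually unbiased measurements (MUM) which are not direct sums of mutually unbiased bases (MUB), and these in turn come from noncommutative quaternionic Hadamard matrices. Further matrices of this kind were found by Bennett, Bright, Colinot and Nayak \cite{BBCN}. These papers do not determine in which orders the conjecture fails, or in which orders such measurements and matrices exist. The case $d=3$ of the conjecture is out of reach of this method, since pairs of MUM with three outcomes are always direct sums of MUB \cite{TFRBK}. We shall determine all three sets of orders.

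In section \ref{protocols} we decompose the signals of an arbitrary protocol into irreducible pieces. From the decomposition we read off the {\em cost} of the protocol, which is the least Schmidt number needed to produce its signals. Standard protocols have cost $d$.

In section \ref{shift} we show that for every $d \geq 3$ the cost can be any positive multiple of $d$ (see Theorem \ref{main}). So the conjecture cannot be repaired by allowing a bounded amount of additional entanglement. We also show that it cannot be repaired by allowing a small error. For large $d$ there are protocols whose signals are, on average, almost orthogonal to those of every standard protocol.

Quaternionic Hadamard matrices of order $n \leq 3$ are equivalent to complex ones, and those of order $4$ were classified by Chterental and \DJ okovi\'c \cite{CD}. In section \ref{hadamard} we give a one-parameter family of noncommutative circulant examples for each $n \geq 5$. The consequences for MUM are drawn in section \ref{mum}.

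\section{Protocols and Their Cost}\label{protocols}

Recall that the {\em Schmidt number} of a bipartite state is the least $s$ such that the state is a mixture of pure states of Schmidt rank at most $s$. An {\em imitation} of a protocol consists of a state $\tau'$ on $A_1 \otimes B$, where $A_1$ is any space, and $d^2$ quantum channels $\Lambda_i$ from $A_1$ to $\bC^d$. Its outputs are $\rho_i'=(\Lambda_i \otimes {\rm id})(\tau')$, and its Schmidt number is that of $\tau'$. It is {\em exact} if $\rho'_i=\rho_i$ for all $i$. The {\em cost} of the protocol is the least Schmidt number of an exact imitation. Nothing would be gained by letting Bob apply a fixed channel, as this can be absorbed into $\tau'$ without increasing the Schmidt number.

\begin{lemma}\label{standard}
A standard protocol has cost at most $d$.
\end{lemma}
\begin{proof}
Put $\eta_r=\Tr_{A'}((P_r \otimes I)\eta(P_r \otimes I))$. After Bob applies $W$, the signal $\rho_i$ becomes
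\[ \sum_r (E_{r,i} \otimes I)\phi_d\phi_d^*(E_{r,i} \otimes I)^* \otimes \eta_r. \]
Alice can produce this from the state $\phi_d\phi_d^* \otimes \sum_r |r\rangle\langle r| \otimes \eta_r$ by reading $r$ and applying $E_{r,i}$. That state has Schmidt number at most $d$. Its marginal on Bob's side agrees with that of the displayed signals, so it is supported on $W(B)$, and we may pull the state back by $W^*$.
\end{proof}

An {\em operator error basis of order $d$ and rank $k$} is a family of $d^2$ unitary operators $V_i$ on $B=\bC^d \otimes \bC^k$ such that
\begin{equation}\label{oeb} \Tr_1(V_i^*V_j)=0 \in M_k, \quad i \neq j. \end{equation}
To each $V_i$ we attach a projection of rank $k$ on $\bC^d \otimes B$ and an algebra of operators on $B$:
\begin{equation}\label{proj}
\Pi_i=(I \otimes V_i)(\phi_d\phi_d^* \otimes I_k)(I \otimes V_i)^*, \quad \pC_i=V_i(I_d \otimes M_k)V_i^*.
\end{equation}
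For any operator $M$ on $B$ we have
\[ \langle \phi_d \otimes \xi, (I \otimes M)(\phi_d \otimes \xi') \rangle=\frac{1}{d}\langle \xi, (\Tr_1 M)\xi' \rangle. \]
Hence (\ref{oeb}) is equivalent to the mutual orthogonality of the $\Pi_i$. The blocks of $\phi_d\phi_d^* \otimes I_k$ with respect to the first factor span $M_d \otimes I_k$. Therefore $I \otimes M$ commutes with $\Pi_i$ if and only if $M \in \pC_i$. We say that the basis is {\em irreducible} if $\bigcap_i \pC_i=\bC I$.

Since $(V^T \otimes I)\phi_{dk}=(I \otimes V)\phi_{dk}$, the state $\phi_{dk}$ and the unitaries $U_i=V_i^T$ give a protocol with signals $\Pi_i/k$. We refer to it as {\em the protocol of the basis}. Let $\pE_i$ be the orthogonal projection onto $\pC_i$ for the Hilbert--Schmidt inner product.

\begin{lemma}\label{overlap}
Consider an imitation of the protocol of an operator error basis in which $\tau'=\psi\psi^*$ is pure. If $R$ is the square root of the marginal of $\tau'$ on $B$, then
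\[ \Tr(\Pi_i\rho'_i) \leq \|\pE_i(R)\|_2 \]
for all $i$.
\end{lemma}
\begin{proof}
Let $g$ be Haar distributed in $\U(d)$ and put $b_g=V_i(g \otimes I_k)V_i^*$. By Schur's lemma
\[ \Pi_i=\int \bar g \otimes b_g \,{\rm d}g, \quad \pE_i(R)=\int b_gRb_g^* \,{\rm d}g. \]
The adjoint of $\Lambda_i$ is unital and completely positive, so it sends $\bar g$ to a contraction $h_g$. We have
\[ \Tr(\Pi_i\rho'_i)=\int \langle \psi,(h_g \otimes b_g)\psi \rangle \,{\rm d}g. \]
Take a Schmidt decomposition $\psi=\sum_j \lambda_j e_j \otimes f_j$, so that $R=\sum_j \lambda_jf_jf_j^*$. The integrand equals $\Tr(Rb_gRh')$, where $h'=\sum_{j,l}\langle e_j,h_ge_l\rangle f_lf_j^*$ is again a contraction. Since $\|R^{1/2}\|_4=1$, H\"older's inequality bounds its modulus by
\[ \|Rb_gR\|_1 \leq \|R^{1/2}b_gR^{1/2}\|_2=\left( \Tr(Rb_gRb_g^*) \right)^{1/2}. \]
By the Cauchy--Schwarz inequality the integral is at most
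\[ \left( \Tr(R\,\pE_i(R)) \right)^{1/2}=\|\pE_i(R)\|_2. \qedhere \]
\end{proof}

The next theorem is the part of rigidity that survives in every order. In it we replace $B$ by the support of Bob's marginal. The presence of a copy of $\phi_d$ in every protocol goes back to \cite{NY}, and to \cite{W} when there are no auxiliary systems.

\begin{theorem}\label{structure}
For any protocol of order $d$ there are an orthogonal decomposition $B=\bigoplus_r B_r$ with $B_r \cong \bC^d \otimes \bC^{k_r}$, probabilities $p_r>0$, and irreducible operator error bases on the $B_r$, with projections $\Pi_{r,i}$, such that
\begin{equation}\label{decomp} \rho_i=\bigoplus_r \frac{p_r}{k_r}\Pi_{r,i} \end{equation}
for all $i$. The cost of the protocol is $d \max_r k_r$.
\end{theorem}
\begin{proof}
Let $\sigma=\Tr_1\rho_i$ be Bob's marginal. It is invertible and does not depend on $i$. The operators $N_i=d(I \otimes \sigma)-\rho_i$ are positive semidefinite. For a pure state this follows from the Cauchy--Schwarz inequality, because its Schmidt rank is at most $d$, and the general case follows by linearity. Let $S_i$ be the support projection of $\rho_i$. As $\sum_i S_i \leq I$, we have
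\[ 0 \leq \sum_i \Tr(N_iS_i) \leq d\Tr(I \otimes \sigma)-d^2=0. \]
Hence $N_iS_i=0$, i.e., $\rho_i=d(I \otimes \sigma)S_i$. Taking adjoints shows that $S_i$ commutes with $I \otimes \sigma$. Taking partial traces gives $\Tr_1S_i=I/d$.

The operators $M$ on $B$ for which $I \otimes M$ commutes with every $S_i$ form a $*$-algebra containing $\sigma$. Split the spectral projections of $\sigma$ into minimal projections of this algebra, and let the $B_r$ be their ranges. The restriction of $S_i$ to $\bC^d \otimes B_r$ is a projection with partial trace $I/d$. Its rank is therefore $k_r=(\dim B_r)/d$. An isometry $J$ from $\bC^{k_r}$ onto its range can be written as
\[ J\xi=\frac{1}{\sqrt d}\sum_j |j\rangle \otimes V_{r,i}(|j\rangle \otimes \xi) \]
with a linear map $V_{r,i}:\bC^d \otimes \bC^{k_r} \rightarrow B_r$. Then $I/d=\Tr_1(JJ^*)=V_{r,i}V_{r,i}^*/d$. The dimensions agree, so $V_{r,i}$ is unitary. Thus the restrictions of the $S_i$ have the form (\ref{proj}). They are mutually orthogonal, so $(V_{r,i})_i$ is an operator error basis, and it is irreducible by the minimality of $B_r$. Since $\sigma$ is a scalar on $B_r$, we obtain (\ref{decomp}).

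If the parties share the random label $r$ and the state $\phi_{dk_r}$, they can produce the signals (\ref{decomp}). So the cost is at most $d\max_r k_r$. Conversely, take an exact imitation of Schmidt number $s$. Compressing $\tau'$ to $A_1 \otimes B_r$ and normalizing, we get an imitation with outputs $\Pi_{r,i}/k_r$ whose state is a mixture of pure states of Schmidt rank at most $s$. The outputs of each of these pure states are supported on the ranges of the $\Pi_{r,i}$. For any one of them Lemma \ref{overlap} gives $\|\pE_i(R)\|_2 \geq 1=\|R\|_2$, so $R \in \pC_i$ for all $i$. By irreducibility $R$ is a nonzero scalar, and $s \geq {\rm rank}\, R=dk_r$.
\end{proof}

\section{Nonstandard Protocols}\label{shift}

Let $X_m$ and $Z_m$ be the shift and clock matrices of order $m$:
\[ X_m|j\rangle=|j+1\rangle, \quad Z_m|j\rangle=e^{2\pi{\bf i}j/m}|j\rangle, \quad j \in \bZ_m. \]
They generate the algebra $M_m$. In Werner's shift-and-multiply construction \cite{W} each shift may be accompanied by its own diagonal matrix of phases. We shall see that these phases need not commute. For an array $w=(w_{a,j})$, $a,j \in \bZ_d$, of matrices in $\U(k)$, put
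\begin{equation}\label{basis}
D_a=\sum_j |j\rangle\langle j| \otimes w_{a,j}, \quad V_{a,b}=D_a(X_d^aZ_d^b \otimes I_k), \quad a,b \in \bZ_d.
\end{equation}
We say that $w$ is {\em dephased} if $w_{0,j}=w_{a,0}=I_k$ for all $a$ and $j$.

\begin{proposition}\label{array}
The $V_{a,b}$ form an operator error basis. If $w$ is dephased, then this basis is irreducible if and only if the scalars are the only matrices commuting with all the $w_{a,j}$.
\end{proposition}
\begin{proof}
We have
\[ V_{a,b}^*V_{a',b'}=(Z_d^{-b}X_d^{-a} \otimes I)D_a^*D_{a'}(X_d^{a'}Z_d^{b'} \otimes I). \]
If $a \neq a'$, all diagonal blocks of this matrix vanish. If $a=a'$, it equals $Z_d^{b'-b} \otimes I$. This proves (\ref{oeb}).

The algebra attached to $V_{a,b}$ depends only on $a$, and is
\begin{equation}\label{algebra}
\pC_a=\left\{ \sum_j |j\rangle\langle j| \otimes w_{a,j}mw_{a,j}^* : m \in M_k \right\}.
\end{equation}
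If $w$ is dephased, then $\pC_0=I \otimes M_k$. By looking first at the block $j=0$, we see that $I \otimes m \in \pC_a$ exactly when $m$ commutes with $w_{a,j}$ for all $j$.
\end{proof}

\begin{theorem}\label{main}
For $d \geq 3$ the costs of the protocols of order $d$ are exactly the positive multiples of $d$. Consequently all protocols of order $d \geq 2$ are standard if and only if $d=2$.
\end{theorem}
\begin{proof}
Every cost is a multiple of $d$ by Theorem \ref{structure}. Let $d \geq 3$ and $k \geq 1$. Take $w_{1,1}=X_k$ and $w_{1,2}=Z_k$, and let all other $w_{a,j}$ be $I_k$. The basis (\ref{basis}) is then irreducible, so its protocol has cost $dk$. For $k \geq 2$ it is not standard, by Lemma \ref{standard}. The case $d=2$ is the theorem of Nayak and Yuen quoted in the introduction.
\end{proof}

\begin{example}
Let $d=3$ and $k=2$. The parties share a maximally entangled pair of qutrits and a maximally entangled pair of qubits. We have $D_0=D_2=I_6$ and
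\[ D_1=\begin{bmatrix} I_2 & 0 & 0 \\ 0 & X_2 & 0 \\ 0 & 0 & Z_2 \end{bmatrix}. \]
To send the message $(a,b)$, Alice applies $D_a$, then applies $Z_3^bX_3^{-a}$ to her qutrit and sends it. Although her qubit is never sent, no state of Schmidt number less than $6$ can produce these nine signals.
\end{example}

The irreducible pieces in Theorem \ref{structure} are at least as hard to classify as pairs of unitary matrices under simultaneous conjugation. This follows from the next proposition, since a dephased array has $(d-1)^2$ free entries.

\begin{proposition}
Let $w$ and $w'$ be dephased arrays. There is a unitary on $B$ carrying each signal of $w$ to the corresponding signal of $w'$ if and only if $w'_{a,j}=mw_{a,j}m^*$ for some $m \in \U(k)$ and all $a,j$.
\end{proposition}
\begin{proof}
By (\ref{proj}), a unitary $W$ has this property if and only if $(D'_a)^*WD_a \in I \otimes M_k$ for all $a$. For $a=0$ this says that $W=I \otimes m$. For the other $a$ it says that $(w'_{a,j})^*mw_{a,j}$ is independent of $j$, and so is equal to $m$.
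\end{proof}

We now turn to imitations which are not exact. For $a \neq a'$ consider the channel
\[ T_{a,a'}(m)=\frac{1}{d}\sum_j u_jmu_j^*, \quad u_j=w_{a,j}^*w_{a',j}. \]
Let $\theta(w) \leq 1$ be the largest norm of any $T_{a,a'}$ on the traceless matrices in $M_k$, equipped with the Hilbert--Schmidt norm. Channels for which this norm is bounded away from $1$ are known as quantum expanders. Their use for certifying entanglement is due to Aharonov et al.\ \cite{AHLNSV}. We measure the quality of an imitation by its {\em mean overlap}
\[ F=\frac{1}{d^2}\sum_{a,b}\Tr(\Pi_{a,b}\rho'_{a,b}). \]
Since $\Tr(\Pi_{a,b}\rho_{a,b})=1$, the mean of the trace distances $\frac{1}{2}\|\rho_{a,b}-\rho'_{a,b}\|_1$ is at least $1-F$.

\begin{lemma}\label{gap}
Let $k \geq 2$ and $\mu=(1+(d-1)\theta(w))/d$. Any imitation of the protocol of {\rm (\ref{basis})} with Schmidt number at most $s$ satisfies
\[ F^2 \leq \mu+(1-\mu)\frac{s}{dk}. \]
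\end{lemma}
\begin{proof}
As $F$ is linear in $\tau'$, we may assume that $\tau'$ is pure of Schmidt rank at most $s$. Let $\pE_a$ be the projection onto the algebra (\ref{algebra}). Lemma \ref{overlap} gives
\[ F^2 \leq \frac{1}{d}\sum_a \|\pE_a(R)\|_2^2. \]
Write $R=R_1+R_0$ with $R_1$ scalar and $R_0$ traceless. Since $\|R\|_2=1$ and ${\rm rank}\,R \leq s$, we have
\[ \|R_1\|_2^2=\frac{(\Tr R)^2}{dk} \leq \frac{s}{dk}. \]
Each $\pE_a$ fixes $R_1$. On traceless operators it equals $J_aJ_a^*$, where $J_a$ is the isometry $m \mapsto d^{-1/2}D_a(I \otimes m)D_a^*$ defined on traceless $m \in M_k$. The norm of $\sum_a J_aJ_a^*$ is equal to that of the block matrix $[J_a^*J_{a'}]$. Its diagonal blocks are the identity, and its other blocks are the restrictions of the $T_{a,a'}$. So this norm is at most $d\mu$, and
\[ F^2 \leq \|R_1\|_2^2+\mu\|R_0\|_2^2=\mu+(1-\mu)\|R_1\|_2^2. \qedhere \]
\end{proof}

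We shall use the following result on random channels. Fix $d \geq 2$ and $\delta>0$, and let $u_1,\ldots,u_d$ be independent and Haar distributed in $\U(k)$. With probability tending to $1$ as $k \rightarrow \infty$, the map $m \mapsto \sum_j u_jmu_j^*$ has norm at most $2\sqrt{d-1}+\delta$ on the traceless matrices. This is the form given in \cite{P} of a theorem of Hastings \cite{H}. It also follows from \cite{BC} and \cite{AO}.

\begin{theorem}\label{robust}
Let $d \geq 3$ and $\varepsilon>0$, and put
\[ \mu_d=\frac{1}{d}+\frac{2(d-1)^{3/2}}{d^2}. \]
For all sufficiently large $k$ there is an operator error basis of order $d$ and rank $k$ such that every imitation of its protocol with Schmidt number $s$ satisfies
\[ F^2 \leq \mu_d+\varepsilon+\frac{s}{dk}. \]
Moreover $\mu_d<1$ and $\mu_d<3/\sqrt d$.
\end{theorem}
\begin{proof}
Choose the $w_{a,j}$ independent and Haar distributed. For fixed $a \neq a'$, the $d$ matrices $w_{a,j}^*w_{a',j}$ are again independent and Haar distributed. There are only $d(d-1)$ such pairs, so for large $k$ some array satisfies $\theta(w) \leq 2\sqrt{d-1}/d+\varepsilon$. Now apply Lemma \ref{gap}. The inequality $\mu_d<1$ is equivalent to $2\sqrt{d-1}<d$, i.e., to $d \neq 2$. Finally $\mu_d<1/d+2/\sqrt d<3/\sqrt d$.
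\end{proof}

\begin{remark}
Take $s=d$ and let $k$ be large. Since $\mu_3<0.962$, there are protocols of order $3$ whose signals have mean trace distance more than $0.019$ from those of every standard protocol, whatever fixed channel Bob applies to the latter. For general $d$ we obtain the distance $1-\sqrt 3\,d^{-1/4}$, which tends to the largest possible value $1$.
\end{remark}

\section{Quaternionic Hadamard Matrices}\label{hadamard}

An $n$ by $n$ matrix $H$ over the quaternions $\bH$ is {\em Hadamard} if its entries have norm $1$ and $HH^*=nI$. Two such matrices are {\em equivalent} if they are related by permutations of rows and columns, left multiplication of rows by unit quaternions, and right multiplication of columns by unit quaternions. We call $H$ {\em noncommutative} if it is not equivalent to a complex matrix.

To rows $a$ and $a'$ we attach the {\em row products} $z_l=H_{a,l}\overline{H_{a',l}}$. An equivalence permutes the row products and replaces them by $uz_lu'$, where $u$ and $u'$ are unit quaternions independent of $l$. This is an isometry of $\bH=\bR^4$, so it preserves the inner products $\langle z_l,z_{l'} \rangle$. In particular $H$ is noncommutative if some pair of rows has three row products which are linearly independent over $\bR$.

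The following lemma uses commuting symmetric circulants in the same way as Williamson's construction \cite{Wi}.

\begin{lemma}\label{mix}
Let $X$ and $Y$ be symmetric circulant complex Hadamard matrices of order $n$, and let $c,s \in \bR$ with $c^2+s^2=1$. Then $H=cX+sY{\bf j}$ is Hadamard.
\end{lemma}
\begin{proof}
For complex numbers $x,y,x',y'$ we have
\begin{equation}\label{product}
(cx+sy{\bf j})\overline{(cx'+sy'{\bf j})}=c^2x\bar x'+s^2y\bar y'+cs(yx'-xy'){\bf j}.
\end{equation}
Hence the entries of $H$ have norm $1$, and
\[ HH^*=c^2XX^*+s^2YY^*+cs(YX^T-XY^T){\bf j}=nI. \qedhere \]
\end{proof}

\begin{theorem}\label{qhad}
For every $n \geq 4$ there is a continuous family $H_t$, $0<t<\pi/4$, of quaternionic Hadamard matrices of order $n$, each having a pair of rows with three linearly independent row products. In particular they are noncommutative. Each equivalence class contains only finitely many of the $H_t$. For $n \geq 5$ they are circulant.
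\end{theorem}
\begin{proof}
In each case we shall also exhibit an inner product of two row products which is an injective function of $t$. An equivalence class determines a finite set of such inner products, so this proves the assertion about equivalence.

In the first two cases we apply Lemma \ref{mix} with $c=\cos t$, $s=\sin t$, $X_{a,l}=x(l-a)$ and $Y_{a,l}=y(l-a)$, where $x$ and $y$ are even unimodular functions on $\bZ_n$. The inner product of two distinct rows of $X$ or $Y$ will be a multiple of the sum of a nontrivial character of $\bZ_n$. Thus $X$ and $Y$ are Hadamard.

Case $1$: $n \geq 5$ is odd. Let $\omega=e^{2\pi{\bf i}/n}$, $x(l)=\omega^{l^2}$ and $y(l)=\omega^{2l^2}$. By (\ref{product}) the row products of rows $-1$ and $1$ are
\[ z_l=c^2\omega^{4l}+s^2\omega^{8l}+2cs\sin(4\pi l/n)\,{\bf i}\,\omega^{3l^2+3}\,{\bf j}. \]
We have $z_0=1$. As $n$ is odd and does not divide $3$, the numbers $\sin(4\pi/n)$ and $\sin(12\pi/n)$ are nonzero and $\omega^{24}$ is not real. So the components of $z_1$ and $z_3$ in $\bC{\bf j}$ are independent over $\bR$, and hence $z_0,z_1,z_3$ are independent. Moreover
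\[ \langle z_0,z_1 \rangle=c^2\cos(8\pi/n)+s^2\cos(16\pi/n), \]
and the two cosines differ because $8 \not\equiv \pm 4 \pmod n$.

Case $2$: $n \geq 6$ is even. Let $\zeta=e^{\pi{\bf i}/n}$, $x(l)=\zeta^{l^2}$ and $y(l)=(-1)^lx(l)$. Both functions have period $n$. Put $C=\cos 2t$ and $S=\sin 2t$, which are positive. By (\ref{product}) the first three row products of rows $0$ and $1$ are
\[ z_0=C\zeta^{-1}+S\zeta{\bf j}, \quad z_1=C\zeta-S\zeta{\bf j}, \quad z_2=C\zeta^3+S\zeta^5{\bf j}. \]
Since $\zeta^4$ is not real, $z_2$ is not in the real span of $z_0$ and $z_1$. Since $\zeta^2$ is not real, $z_0$ and $z_1$ are independent. The inner product $\langle z_0,z_1 \rangle=C^2\cos(2\pi/n)-S^2$ is strictly decreasing in $t$.

Case $3$: $n=4$. Here we use matrices from the special family of \cite{CD}. With $u=e^{{\bf i}t}$, $p=-(1+u)/2$ and $r=-(1-u)/2$ they are
\[ H_t=\begin{bmatrix}
1 & 1 & 1 & 1 \\
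1 & -1 & {\bf j} & -{\bf j} \\
1 & u & p+r{\bf j} & p-r{\bf j} \\
1 & -u & r+p{\bf j} & r-p{\bf j}
\end{bmatrix}. \]
They are Hadamard because $|p|^2+|r|^2=1$ and $p\bar r+r\bar p=0$. The row products of the third and first rows include $1$, $u$ and $p+r{\bf j}$. These are independent, and $\langle 1,u \rangle=\cos t$.
\end{proof}

\section{Mutually Unbiased Measurements}\label{mum}

Two projective measurements $(P_a)$ and $(Q_b)$ with $d$ outcomes form a {\em pair of MUM} \cite{TFRBK} if
\[ dP_aQ_bP_a=P_a, \quad dQ_bP_aQ_b=Q_b \]
for all $a$ and $b$. In dimension $d$ this is a pair of MUB. The pair is {\em irreducible} if only the scalars commute with all the $P_a$ and $Q_b$. An irreducible pair in dimension larger than $d$ is clearly not a direct sum of MUB.

We need one direction of the correspondence with Hadamard matrices developed in \cite{FKN}, and we include its proof.

\begin{lemma}\label{corr}
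Let $H$ be a $d$ by $d$ block matrix with blocks $H_{a,b} \in \U(k)$ and $HH^*=dI$. Then
\[ P_a=|a\rangle\langle a| \otimes I_k, \quad Q_b=\frac{1}{d}HP_bH^* \]
form a pair of MUM. Fix rows $a,a'$ and put $z_b=H_{a,b}H_{a',b}^*$. If the matrices $z_bz_{b'}^*$ generate $M_k$, then the pair is irreducible.
\end{lemma}
\begin{proof}
The $(e,f)$ block of $Q_b$ is $H_{e,b}H_{f,b}^*/d$. This gives the first defining relation. The second follows in the same way after conjugating by the unitary $H^*/\sqrt d$.

An operator commuting with all the $P_e$ is block diagonal, say with blocks $m_e$. If it also commutes with all the $Q_b$, then
\[ m_eH_{e,b}H_{f,b}^*=H_{e,b}H_{f,b}^*m_f \]
for all $e,f,b$. Hence $m_a$ commutes with every $z_bz_{b'}^*$, and so is a scalar. The same equations now show that all the $m_e$ are equal to it.
\end{proof}

\begin{theorem}\label{mumthm}
For every $d \geq 4$ there is an irreducible pair of MUM with $d$ outcomes in dimension $2d$. Consequently all pairs of MUM with $d$ outcomes are direct sums of MUB if and only if $d \leq 3$.
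\end{theorem}
\begin{proof}
Take a matrix of order $d$ from Theorem \ref{qhad}, with independent row products $z,z',z''$. Then $1$, $z'\bar z$ and $z''\bar z$ are independent, so they generate $\bH$ as a real algebra. Apply entrywise the usual $*$-embedding of $\bH$ in $M_2$, whose image spans $M_2$ over $\bC$. The resulting block matrix satisfies the hypotheses of Lemma \ref{corr} with $k=2$. That all pairs with $2$ or $3$ outcomes are direct sums of MUB was proved by Tavakoli, Farkas, Rosset, Bancal and Kaniewski \cite{TFRBK}.
\end{proof}

For composite $d$ one can say more, by replacing the phases in Di\c{t}\u{a}'s construction \cite{D} with unitary matrices.

\begin{proposition}\label{composite}
If $d \geq 6$ is composite, then for every $k \geq 1$ there is an irreducible pair of MUM with $d$ outcomes in dimension $dk$.
\end{proposition}
\begin{proof}
Write $d=pq$ with $p \geq 2$ and $q \geq 3$. For $a,b \in \bZ_p$ and $e,f \in \bZ_q$ put
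\[ H_{(a,e),(b,f)}=\exp\left( 2\pi{\bf i}\left( \frac{ab}{p}+\frac{ef}{q} \right) \right)w_{b,e}, \]
where $w_{1,1}=X_k$, $w_{1,2}=Z_k$, and all other $w_{b,e}$ are $I_k$. In the product of the block rows $(a,e)$ and $(a',e')$, the sum over $f$ vanishes unless $e=e'$. When $e=e'$ the factors $w_{b,e}$ cancel, and the sum over $b$ vanishes unless $a=a'$. Thus $HH^*=dI$.

As in the proof of Lemma \ref{corr}, an operator commuting with both measurements is block diagonal. The block column $(0,0)$ of $H$ consists of identity matrices, so all diagonal blocks of this operator are equal. The block row $(0,0)$ also consists of identity matrices, so the common block commutes with every block of $H$. It is therefore a scalar.
\end{proof}

\section{Open Problems}\label{openp}

We close with three questions that our results do not answer.

\begin{problem}
Does every irreducible operator error basis of order $3$ give the same signals as one of the bases (\ref{basis}), up to relabelling and fixed unitaries on $\bC^3$ and on $B$?

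By Theorem \ref{structure}, a positive answer would describe the signals of all protocols of order $3$.
\end{problem}

\begin{problem}
For fixed $d \geq 3$, how far can the signals of a protocol be from those of all standard protocols?

Theorem \ref{robust} shows that the supremum of the mean trace distance is at least $1-\sqrt{\mu_d}$.
\end{problem}

\begin{problem}
Let $d=4$, or let $d \geq 5$ be prime. For which $k$ is there an irreducible pair of MUM with $d$ outcomes in dimension $dk$?

The values $k=1$ and $k=2$ always occur. For all other $d \geq 4$ every $k$ occurs, by Proposition \ref{composite}.
\end{problem}

\end{document}
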